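# The price of anarchy reaches 4/3 just below the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of selfish routing on a lattice of randomly mixed congestible and constant-cost roads show a small peak in the price of anarchy (POA) near the percolation threshold $p_c$. Here I determine the limiting POA rigorously, uniformly in the fraction $p$ of congestible roads. The result covers sufficiently wide lattices in every dimension and lattices of fixed aspect ratio in high dimensions. The maximum does converge to $p_c$, and its height tends to $4/3$, the largest value possible for linear costs. At $p_c$ itself, however, the POA is exactly $1$ with high probability. The maximum lies slightly below $p_c$ and is the first of an infinite sequence of peaks, with heights $4/3, 8/7, 12/11,\dots$. On the square lattice with equal sides, the value $4/3$ is also reached once the amount of traffic is tuned.

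## I. Introduction

Drivers who each choose their own fastest route generally produce a longer average commute than a central planner would. The ratio of the two times is the price of anarchy (POA). For linear costs it never exceeds $4/3$ [1], a value attained by Pigou's network of two roads [2]. One might expect a large random network to stay well away from such a finely tuned worst case.

Skinner [3] studied a directed lattice in which each road is congestible with probability $p$. From simulations and scaling arguments he concluded that the POA has a single peak, of height about $1.05$, which converges to the percolation threshold. Later work has added imperfect knowledge of the road types to the model [4]. Rose, O'Dea, and Hopcraft [5] varied the load and the aspect ratio numerically. They explained localized peaks in the POA using a simplified network of nonoverlapping paths, grouped by their number of congestible roads. For a fixed network with linear costs, the dependence of the POA on the load is described rigorously in Ref. [6]. None of these works derives the limiting height or shape of the peak in the random lattice.

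In this paper I derive both for a broad class of lattices. I borrow the grouping of paths from Ref. [5], but retain all overlaps between them. The main new step is an inequality showing that one additional constant-cost road per path multiplies the conductance of the lattice by a diverging factor. As a result, the lattice reduces to Pigou's example just below its threshold.

## II. Model

Consider columns $t=0,\dots,n$, each containing $W^d$ vertices with periodic boundary conditions. A one-way road joins $(v,t)$ to $(v+a,t+1)$ for each $a$ in a step set $\mathcal D$. I treat two families:

- The body-centered cubic (BCC) lattice has $\mathcal D=\{\pm\frac12\}^d$. The choice $d=1$, $W=L$, $n=2L$ is the square lattice of Ref. [3], and $d=2$ is its three-dimensional version.
- The spread-out lattice has $\mathcal D=\{a\in\mathbb Z^d:0<\|a\|_\infty\le R\}$.

For the BCC lattice I set $R=1$.

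Each road is independently *fast* with probability $p$ and *slow* otherwise. A fast road carrying traffic $x_i$ takes time $x_i$, and a slow road takes time $1$. A *route* is a path from column $0$ to column $n$. The total traffic is $1$ unless stated otherwise. In the equilibrium, every used route is a fastest one. The average commute times in the equilibrium and in the optimum are $C_{\rm eq}$ and $C_{\rm opt}$, and the POA is $P=C_{\rm eq}/C_{\rm opt}$.

Below, $c$ and $K$ denote positive constants that do not depend on $n$ or $p$. "With high probability" (whp) means with probability tending to $1$ as $n\to\infty$.

Let $p_c$ be the directed percolation threshold of the fast roads. The required width depends on how far critical paths wander sideways. Take $\zeta\le1$ such that, on the infinite lattice at $p_c$ and for all $t,u\ge1$,

$$\Pr(\text{a fast path of at most }t\text{ roads from the origin moves sideways by }ut^\zeta)\le Ke^{-cu}.\tag{1}$$

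I assume that, for some fixed $\delta>0$,

$$\max\big(\delta n,\;n^{\zeta+1/d+\delta}\big)\le W\le n^{1/\delta}.\tag{2}$$

Equation (1) is trivial for $\zeta=1$, and Appendix C derives smaller values from published results. The following cases are therefore covered unconditionally.

| Lattice | $\zeta$ | Allowed width |
|---|---|---|
| Either family, any $d$ | $1$ | $W\ge n^{1+1/d+\delta}$ |
| Square lattice | less than $1$ | $W\ge n^2$ |
| BCC, $d\ge9$ | $2/3$ | $W\ge\delta n$ |
| Spread-out, $d\ge5$, $R$ large | $2/3$ | $W\ge\delta n$ |

## III. Electrical Circuit Analogy

Imagine that every road is a unit resistor, but that current may use only the routes in some family $\Gamma$. The conductance of this circuit is

$$G(\Gamma)=\max_{\text{flows on }\Gamma}\frac{(\text{total flow})^2}{\sum_i x_i^2}=\min\Big\{\sum_i\ell_i^2:\ \ell\ge0,\ \ell(\gamma)\ge1\ \text{for all }\gamma\in\Gamma\Big\},\tag{3}$$

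where $\ell(\gamma)=\sum_{i\in\gamma}\ell_i$. This is the standard duality for the modulus of a path family [7, 8]. The optimal lengths $\ell_i$ are the currents of an optimal flow of total $G(\Gamma)$, and $\ell(\gamma)=1$ on every route that this flow uses.

The conductance is increasing and subadditive in $\Gamma$, and it is additive over families with no road in common. For a nonempty family it lies between $1/n$ and $|\mathcal D|W^d$.

Let $\Gamma_k$ be the family of routes with at most $k$ slow roads, and let $G_k=G(\Gamma_k)$. These conductances constrain the commute times in three ways:

$$G_0\ge2\ \Longrightarrow\ P=1,\tag{4}$$

$$C_{\rm eq}\le k+\sqrt{C_{\rm eq}/G_k},\qquad C_{\rm opt}\ge k\big(1-\sqrt{kG_{k-1}}\big).\tag{5}$$

For Eq. (4), use the optimal unit flow on $\Gamma_0$. Its routes have time $1/G_0$ and marginal cost $2/G_0\le1$, and no route does better in either respect. This flow is thus both the equilibrium and the optimum.

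For the first bound in Eq. (5), average the equilibrium route times over the optimal unit flow on $\Gamma_k$, and apply the Cauchy–Schwarz inequality to the fast roads. For the second, suppose that a fraction $s$ of the traffic uses $\Gamma_{k-1}$. The cost is then at least $k(1-s)$, and it is also at least $\sum_i x_i^2\ge s^2/G_{k-1}$.

When the conductances are well separated, the POA is given by

$$f_k(g)=1+\begin{cases}\dfrac{g}{4k+4-g},&0\le g\le1,\\[2mm]\dfrac{(2-g)^2}{g(4k+4-g)},&1\le g\le2,\\[2mm]0,&g\ge2.\end{cases}\tag{6}$$

This function has its unique maximum at $g=1$, where it equals $(4k+4)/(4k+3)$.

**Lemma 1.** *Fix $k$, and set $G_{-1}=0$. Suppose that along a sequence of networks $G_{k-1}\to0$, $G_k\to g\in(0,\infty)$, and $G_{k+1}\to\infty$. Suppose also that the optimal lengths for $\Gamma_k$ satisfy $\max_i\ell_i\to0$. Then $P\to f_k(g)$.*

*Proof.* Let $\Phi(r)$ be the minimum of $\sum_{\rm slow}x_i+\frac12\sum_{\rm fast}x_i^2$ over flows of total $r$. This function is convex, and its minimizers are the equilibria. The time $C_{\rm eq}$ is a subgradient of $\Phi$ at $r=1$, and rescaling the flow gives $C_{\rm opt}=\Phi(2)/2$ (compare Refs. [1, 6]). I claim that, for $0\le r\le3$,

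$$\Phi(r)\to\phi(r)=\min_{0\le s\le r}\Big[(k+1)r-s+\frac{s^2}{2g}\Big].$$

For the upper bound, send traffic $s$ along the optimal flow for $\Gamma_k$ and $r-s$ along that for $\Gamma_{k+1}$. The slow term is at most $(k+1)r-s$. The fast term is at most $\frac12\big[sG_k^{-1/2}+(r-s)G_{k+1}^{-1/2}\big]^2$.

For the lower bound, take a minimizer and let $s$ be its traffic on $\Gamma_k$. Since $\Phi(r)$ is bounded and $x_i\le3$, the sum $\sum_i x_i^2$ is bounded. The traffic on $\Gamma_{k-1}$ therefore tends to zero, so the slow term is at least $(k+1)r-s-o(1)$. Moreover,

$$\sum_{\rm fast}\ell_ix_i\ge s\big(1-k\max_i\ell_i\big).$$

By Cauchy–Schwarz, the fast term is then at least $s^2/2g-o(1)$. This proves the claim.

The limit $\phi$ is differentiable, so the subgradients converge. Hence $C_{\rm eq}\to k+\min(1,1/g)$. Also, $C_{\rm opt}$ tends to $k+1-g/4$ for $g\le2$ and to $k+1/g$ for $g\ge2$. The ratio is Eq. (6). ∎

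## IV. Results

Let $g_k(p)=\mathbb E\,G_k$, which increases with $p$, and define $p_k$ by $g_k(p_k)=1$.

**Theorem 1.** *Under condition (2), as $n\to\infty$,*

$$\sup_{0\le p\le1}\ \mathbb E\,\Big|P-\max_{k\ge0}f_k\big(g_k(p)\big)\Big|\to0.\tag{7}$$

*Moreover:*

*(a) For each fixed $k$, the POA at $p_k$ tends in probability to $(4k+4)/(4k+3)$. For large $n$ one has $p_{k+1}<p_k<p_c$, and between consecutive peaks the POA falls back to $1+o(1)$.*

*(b) The maximum of $\mathbb EP$ over $p$ tends to $4/3$. Every maximizer $p^*$ satisfies $g_0(p^*)\to1$ and $p^*\to p_c$.*

*(c) Uniformly in $p\ge p_c$, the POA equals $1$ exactly whp.*

*(d) Each $p_k$ tends to $p_c$, and $p_c-p_k\ge c\,(\log n)/n$. For the last two lattices in the table, $p_c-p_k\le K(k+1)(\log n)/n$ for large $n$.*

The square lattice with equal sides is too narrow for condition (2), but the same mechanism operates there at a suitable level of traffic.

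**Theorem 2.** *On the square lattice with $W=L$ and $n=2L$, there is a sequence $p\to p_c$, with $p<p_c$, along which the supremum of the POA over the total traffic tends to $4/3$ in probability.*

These results have a simple interpretation. At $p_c$, a wide lattice has so many fast routes that nobody needs a slow road. Slightly below $p_c$, the fast routes become scarce, and at $p_0$ they act together as one congestible road of unit resistance. Routes with a single slow road are still abundant, because that road can be placed anywhere along a long path. They act as one road of constant cost $1$, which completes Pigou's example. At $p_k$ the same competition takes place between routes with $k$ and $k+1$ slow roads. The rest of this section proves these statements.

### A. The gain from an extra slow road

I first need a weighted form of the van den Berg–Kesten inequality, proved by their method of splitting edges [9].

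**Lemma 2.** *Let $Z,Z_1,\dots,Z_m$ be independent random subsets of a finite set, each containing every element independently with probability $q$. Let $f\ge0$ be increasing in each of $m$ set arguments. Then*

$$\mathbb E\max_{A_1,\dots,A_m\subset Z}q^{\sum_i|A_i|-|\bigcup_iA_i|}f(A_1,\dots,A_m)\le\mathbb E f(Z_1,\dots,Z_m).$$

*Proof.* Split the elements one at a time. Once $e$ is split, $A_i$ may contain $e$ when $e\in Z_i$, and sharing $e$ carries no penalty. After all elements are split, the left side has become the right side. It suffices to show that no split decreases the expectation.

Condition on all variables except those of $e$. For $I\subset\{1,\dots,m\}$, let $a_I$ be the maximum when $e$ is available, without penalty, only to the sets indexed by $I$. Then $a_I$ increases with $I$. Before the split, the conditional mean is at most the largest of $a_\emptyset$ and the numbers

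$$(1-q)a_\emptyset+q^{|I|}a_I,\qquad I\ne\emptyset.$$

After the split, it is at least $a_\emptyset$, and at least $(1-q^{|I|})a_\emptyset+q^{|I|}a_I$ for every $I$. ∎

Now fix a subgraph of the lattice and a set of entrances in column $0$. Let $F_k$ be the conductance of the routes in this subgraph that start at an entrance and have at most $k$ slow roads. Let $\rho=\Pr(F_k>0)$, assumed positive.

**Proposition 3.** *For integers $k\ge0$ and $j\ge1$, put $k'=k+2j-1$. For every $y>0$,*

$$\mathbb E\min(F_{k'},y)\ \ge\ \frac p4\Big(\frac{j}{k+2j}\Big)^3\log\frac1\rho\ \ \mathbb E\min(F_k,y).\tag{8}$$

*Proof.* Let $Z$ be the set of slow roads, let $Z'$ be an independent copy, and put $\Lambda=4(k'+1)^2/j^2$.

*Step 1: two independent lattices.* Take $a,a'\ge0$ with $a+a'+j=k'$. For sets of roads $A,A'$, consider the routes that can be cut into a first part with at most $a$ roads in $A$ and a second part with at most $a'$ roads in $A'$. Let $M_{a,a'}(A,A')$ be their conductance. I claim that $Z$ has a partition $A\cup A'$ with

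$$M_{a,a'}(A,A')\le\Lambda F_{k'}.\tag{9}$$

Let $\ell$ be optimal for $F_{k'}$. Give road $i$ the weight $(k'+1)\ell_i$, plus $1$ if it is slow. Every route then has weight at least $k'+1$. Let $u(v)$ be the least weight of a path from an entrance to $v$, and put $h=a+j/2$. Place a slow road in $A$ if its starting vertex has $u<h$, and in $A'$ otherwise.

Consider a route $\gamma$ counted by $M_{a,a'}(A,A')$. There are two possibilities.

- Its first part reaches a vertex with $u\ge h$. Before the first such vertex, all slow roads of $\gamma$ lie in $A$. Hence $h\le a+(k'+1)\ell(\gamma)$.
- Its first part stays in $\{u<h\}$. Then the last vertex of $\gamma$ with $u<h$ lies at or after the cut. Beyond this vertex, $\gamma$ has at most $1+a'$ slow roads. Hence $k'+1\le h+1+a'+(k'+1)\ell(\gamma)$.

In both cases $\ell(\gamma)\ge j/[2(k'+1)]$, and Eq. (3) gives Eq. (9).

Apply Lemma 2 with $m=2$, $q=1-p$, and $f$ the indicator of $\{M_{a,a'}\le\Lambda s\}$. Disjoint sets carry no penalty, so

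$$\Pr(F_{k'}\le s)\le\Pr\big(M_{a,a'}(Z,Z')\le\Lambda s\big)\quad\text{for all }s\ge0.$$

Since $\Lambda\ge1$, it follows that

$$\mathbb E\min\big(M_{a,a'}(Z,Z'),y\big)\le\Lambda\,\mathbb E\min(F_{k'},y).\tag{10}$$

*Step 2: splicing.* List the roads column by column. Let $Z^s$ agree with $Z$ on the first $s$ roads and with $Z'$ on the rest. Every route meets the first $s$ roads before any others. Sorting routes by their number of slow roads before the splice therefore gives, for every $s$,

$$F_k(Z^s)\le\sum_{i=0}^{\lfloor k/j\rfloor}M_{ij+j-1,\,k-ij}(Z,Z').$$

Put $Y=\min(F_k,y)$. The variables $X_s=\mathbb E[Y(Z^s)\mid Z]$ form the martingale obtained by revealing $Y$ one road at a time. By Eq. (10),

$$\mathbb E\max_sX_s\le\mathbb E\max_sY(Z^s)\le\big(\lfloor k/j\rfloor+1\big)\Lambda\,\mathbb E\min(F_{k'},y).\tag{11}$$

*Step 3: the maximum is large.* This step is the reverse maximal inequality of Stein and Gundy [10]. Since $Y\ge0$, one has $X_{s+1}\le X_s/p$ when the next road is fast. When it is slow, monotonicity gives $X_{s+1}\le X_s$.

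For $\lambda\ge\mathbb EY$, stop the martingale when it first exceeds $\lambda$. Its value at that time is at most $\lambda/p$, so

$$\mathbb E[Y;\,Y>\lambda]\le(\lambda/p)\Pr\big(\max_sX_s>\lambda\big).$$

Dividing by $\lambda$ and integrating gives

$$\mathbb E\max_sX_s\ge p\,\mathbb E\Big[Y\log_+\frac{Y}{\mathbb EY}\Big]\ge p\log\frac1\rho\ \mathbb EY.$$

The last step is Jensen's inequality conditional on $Y>0$. Combining this with Eq. (11) proves Eq. (8). ∎

### B. Separation of the conductances

Equation (8) is useful when crossings are rare, so I apply it to narrow tubes.

Very small $p$ can be set aside first. For $p\le p_{\min}=1/(8|\mathcal D|^2)$, the expected number of routes with at least $n/2$ fast roads is at most $W^d2^{-n/2}$. In particular, $g_k(p_{\min})\to0$ for fixed $k$. In this subsection I take $p_{\min}\le p\le p_c$ and $k\le3n^{9/10}$.

Let $\mathcal E$ be the event that every fast path with $t\le n$ roads moves sideways by at most $t^\zeta\log^2n$. A first violation occurs within distance $W/2$ of its starting point, where the periodic and infinite lattices agree. By Eq. (1), $\mathcal E$ therefore fails with probability smaller than any power of $n$.

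On $\mathcal E$, the concavity of $t^\zeta$ shows that a route with at most $3k+1$ slow roads moves sideways by less than

$$b=\big\lceil K(k+1)^{1-\zeta}n^\zeta\log^2n\big\rceil.$$

A *tube* has a cube of side $b$ as its set of entrances, and the concentric cube of side $3b$ as its cross section. Put $B=(W/b)^d$. There are at least $cB$ disjoint tubes, and at most $KB$ tubes suffice to cover all entrances. From now on, $F_m$ and $\rho$ refer to a tube. For $m\le3k+1$,

$$\sum_{\text{disjoint tubes}}F_m\le G_m\le\sum_{\text{covering tubes}}F_m,\tag{12}$$

where the upper bound holds on $\mathcal E$.

To estimate $B$, write $k+1=n^\kappa$. Condition (2) implies $W\ge(n^{\zeta+1/d+\delta})^{1-\kappa}(\delta n)^\kappa$. Thus, with $\alpha=d\delta/20$ and $n$ large,

$$B\ge\frac{c}{\log^{2d}n}\Big(\frac n{k+1}\Big)^{1+d\delta}\ge\frac{n^{1+\alpha}}{k+1}.\tag{13}$$

**Lemma 4.** *Fix $\varepsilon\in(0,1]$, and put $\eta=(\log n)^{-1/4}$, $y=1/(k+1)$, and $U_k=B\,\mathbb E\min(F_k,y)/y$. Let $\max(1,\varepsilon k)\le j\le k+1$ and $k'=k+2j-1$. Uniformly in $k$ and $p$:*

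*(i) If $U_k\le\eta^2$, then $G_k\le\eta y$ whp.*

*(ii) If $U_k>\eta^2$, then $G_{k'}\ge y/\eta$ whp.*

*Proof.* In case (i), Markov's inequality shows that the sum of $\min(F_k,y)$ over the covering tubes is at most $\eta y$ whp. No term is then truncated, and Eq. (12) applies.

In case (ii), let $U'=B\,\mathbb E\min(F_{k'},y)/y$. If $\rho\le n^{-\alpha/2}$, Proposition 3 gives $U'\ge c\eta^2\log n=c\eta^{-2}$, where $c$ depends on $\varepsilon$. Otherwise, because a nonzero $F_k$ is at least $1/n$, Eq. (13) gives $U'\ge B\rho/(ny)\ge n^{\alpha/2}$.

In either event, the variables $\min(F_{k'},y)/y$ for disjoint tubes are independent, lie in $[0,1]$, and have total mean at least $c\eta^{-2}$. By Chebyshev's inequality, their sum exceeds $1/\eta$ whp. ∎

Two further estimates are proved in Appendices A and B.

**Lemma 5.** *Fix $k$. If $p_{\min}\le p\le p_c$ and $g_k(p)$ stays bounded, then $G_k-g_k(p)\to0$ in probability. The optimal lengths for $\Gamma_k$ satisfy $\max_i\ell_i\to0$ in probability.*

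**Lemma 6.** *Let $H$ be the smallest number of slow roads on any route. Uniformly in $0\le p\le1$, whp*

$$H\le C_{\rm opt}\le C_{\rm eq}\le H+4n^{7/8}\log n.$$

### C. Location of the peaks

I first show that for $k=0$ and $p=p_c$ a tube is crossed with probability $\rho\ge c$.

Partition the columns $0,n,2n,\dots$ of the infinite lattice into cubes of side $b$. Let $\mu$ be the expected number of cubes in column $n$ reached by fast paths from one cube in column $0$. The expected number reached in column $in$ is at most $\mu^i$. If $\mu<1$ at $p_c$, continuity would rule out percolation slightly above $p_c$. Hence $\mu\ge1$.

On the other hand, Eq. (1) confines the paths to their tube up to a negligible error, and a tube meets at most $4^d$ cubes. Hence $\mu\le4^d\rho+o(1)$, and $\rho\ge c$.

Each crossed tube contributes at least $1/n$ to $G_0$. By Eq. (13), $G_0\ge cn^\alpha$ whp at $p_c$. Monotonicity and Eq. (4) now prove part (c) of Theorem 1.

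When the fast roads are thinned from density $p_c$ to $p$, a given fast route survives with probability $(p/p_c)^n$. Therefore

$$g_k(p)\ge g_0(p)\ge cn^\alpha(p/p_c)^n\qquad(p\le p_c).$$

It follows that $p_k$ exists for large $n$, and that $p_c-p_k\ge c(\log n)/n$.

For the opposite bound, let $\chi(p)$ be the mean cluster size, which is finite for $p<p_c$ [11]. The expected number of vertices reached in $t$ steps is submultiplicative in $t$ and sums to $\chi$. It is thus at most $1/2$ for some $t\le3\chi$. A given vertex therefore starts a fast path of length $t$ with probability at most $2^{1-t/(3\chi)}$.

Every route in $\Gamma_k$ contains a fast path of length at least $(n-k)/(k+1)$. Using $\mathcal E$ to pass to the periodic lattice, one finds for fixed $k$ and $p<p_c$ that

$$g_k(p)\le n^K\exp\Big[-\frac{cn}{(k+1)\chi(p)}\Big]+o(1).\tag{14}$$

Thus $\chi(p_k)\ge cn/[(k+1)\log n]$, and $p_k\to p_c$. The two high-dimensional lattices satisfy $\chi(p)\le K/(p_c-p)$ [12, 13], which completes part (d).

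### D. The limiting profile

Since $1\le P\le4/3$, Eq. (7) follows from convergence in probability along an arbitrary sequence $p=p(n)$. For $p\ge p_c$, this was shown in Sec. IV C. For $p\le p_{\min}$, one has $H\ge n/2$ whp and every fixed $g_k$ tends to zero, so Lemma 6 applies.

In the remaining range, pass to a subsequence along which every $g_k$ has a limit in $[0,\infty]$. There are three cases.

*The first nonzero limit, $g_k\to g$, is finite.* Markov's inequality gives $G_{k-1}\to0$, and Lemma 5 gives $G_k\to g$, both in probability. This excludes case (i) of Lemma 4. Case (ii) with $j=1$ then gives $G_{k+1}\to\infty$ in probability, and hence $g_{k+1}\to\infty$. By Lemma 1, $P\to f_k(g)$. This is also the limit of the maximum in Eq. (7).

*The first nonzero limit is $g_k\to\infty$.* Apply Lemma 5 at the smaller value of $p$ where $g_k$ equals an arbitrarily large constant. Monotonicity shows that $G_k\to\infty$ in probability, while $G_{k-1}\to0$. Then $P\to1$, by Eq. (4) if $k=0$ and by Eq. (5) otherwise. The maximum in Eq. (7) also tends to $1$.

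*All limits vanish.* Since $f_k\le1+1/(4k+3)$, the maximum in Eq. (7) tends to $1$.

If $U_k\le\eta^2$ at $k=\lfloor3n^{9/10}\rfloor$, then Lemma 4 and Eq. (5) give $C_{\rm opt}\ge2n^{9/10}$ whp. Lemma 6 then gives $P\to1$.

Otherwise, let $k$ be the first index with $U_k>\eta^2$. Fix $\varepsilon\in(0,1]$ and take $j=\max(1,\lceil\varepsilon k\rceil)$. Every fixed $G_m$ tends to zero in probability, so Lemma 4(ii) forces $k\to\infty$. Apply case (i) at $k-1$ and case (ii) at $k$. By Eq. (5), whp

$$C_{\rm opt}\ge k(1-\sqrt\eta),\qquad C_{\rm eq}\le k'+\sqrt{\eta(k+1)C_{\rm eq}}.$$

Hence $P\le1+2\varepsilon+o(1)$ whp. Since $\varepsilon$ is arbitrary, Eq. (7) is proved.

The first case also shows that if $g_k$ has a finite positive limit, then $g_{k-1}\to0$ and $g_{k+1}\to\infty$. Evaluating Eq. (7) at $g_k=1$ and at $g_k=2$ gives part (a). Part (b) follows from Eqs. (7) and (14), since $f_k(g)$ approaches $4/3$ only for $k=0$ and $g\to1$. This completes the proof of Theorem 1. ∎

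### E. The square lattice with equal sides

To prove Theorem 2, use the tubes for $k=0$ with $\zeta<1$. The event $\mathcal E$, Eq. (12), and the bound $\rho(p_c)\ge c$ remain valid, and now $B\ge n^{(1-\zeta)/2}$.

Choose $p<p_c$ so that $\rho=B^{-1/2}$. Since $\rho$ is only polynomially small, the exponential bound of Sec. IV C forces $p\to p_c$. The expected number of crossed disjoint tubes diverges, so $G_0>0$ whp.

The function $B\,\mathbb E\min(F_0,y)/y$ is continuous in $y$. It equals $B^{1/2}$ at $y=1/n$ and vanishes as $y\to\infty$. Choose $y$ so that it equals $\eta^2$. The Markov argument in Lemma 4 gives $G_0\le\eta y$ whp. Since $\log(1/\rho)\ge c\log n$, Proposition 3 and the Chebyshev argument give $G_1\ge y/\eta$ whp. Thus $G_0/G_1\to0$ in probability.

Now take the total traffic to be $G_0$. The optimal flow on $\Gamma_0$ is an equilibrium with commute time $1$. A planner can instead divide the traffic equally between the optimal flows for $\Gamma_0$ and $\Gamma_1$. The average commute time is then at most

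$$\frac12+\frac14\Big(1+\sqrt{G_0/G_1}\Big)^2\to\frac34.$$

Together with the general bound $P\le4/3$, this proves Theorem 2. ∎

## V. Conclusion

For the lattices satisfying condition (2), the prediction of Ref. [3] for the limiting location of the maximum is now a theorem, and Eq. (7) gives the entire curve. The peak attains the worst possible height, it is followed by infinitely many smaller peaks, and there is no inefficiency at the threshold itself.

Theorem 1 does not determine the peak height for the particular shapes simulated in Ref. [3], which have $d=1$ or $2$, fixed aspect ratio, and unit traffic. At fixed aspect ratio it requires $\zeta<1-1/d$. Numerical exponents [14] suggest that this condition holds precisely when $d\ge3$. The remaining dimensions would therefore follow from a proof of Eq. (1) with such an exponent.

## Appendix A: Concentration of the conductance

Here I prove Lemma 5. By Eq. (12), $B\,\mathbb EF_k\le K$. Together with Eq. (13), this gives $\rho\le n\,\mathbb EF_k\le Kn^{-\alpha}$.

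Fix $\varepsilon>0$ and an integer $m$, and suppose that $F_k>\varepsilon$. The optimal unit flow is a probability distribution on routes. Two independent samples from it share $\sum_i x_i^2<1/\varepsilon$ roads on average, as observed in Ref. [8]. There are thus $m$ routes in the tube, each with at most $k$ slow roads, whose pairwise overlaps total at most $m^2/\varepsilon$.

Apply Lemma 2 with $q=p$ and $Z$ the set of fast roads. Let $f$ indicate that, for each $i$, some route in the tube has at most $k$ roads outside $A_i$. Taking $A_i$ to be the fast roads of the $i$th route gives

$$\Pr(F_k>\varepsilon)\le p^{-m^2/\varepsilon}\rho^m.$$

Since $m$ is arbitrary, this probability is smaller than any power of $n$. Both $B$ and $F_k$ are polynomially bounded. Hence the largest $F_k$ among the covering tubes tends to zero in probability, and

$$B\,\mathbb EF_k^2\le K\varepsilon+o(1)\quad\text{for every }\varepsilon>0.$$

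Let $\hat G$ be the conductance of the union of the covering tubes' route families. It equals $G_k$ on $\mathcal E$, so $\mathbb E\hat G=g_k+o(1)$.

Group the roads according to a covering cube that contains their transverse starting position. Each group meets a bounded number of tubes. Omitting those tubes gives a conductance that does not depend on the group. By subadditivity, it differs from $\hat G$ by at most the sum of their $F_k$. The Efron–Stein inequality [15] therefore gives

$$\operatorname{Var}\hat G\le KB\,\mathbb EF_k^2\to0.$$

Finally, take the optimal flow of total $G_k$, and let $x'$ be its part on routes through a road $e$. This part has total $\ell_e$, and

$$\sum_i(x_i')^2\le\sum_i x_i'\ell_i=\ell_e.$$

The routes of $\Gamma_k$ through $e$ thus have conductance at least $\ell_e$. On $\mathcal E$ they lie in a bounded number of covering tubes. Hence $\max_e\ell_e\to0$ in probability. ∎

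## Appendix B: Routes with many slow roads

Here I prove Lemma 6, in which only the last inequality needs an argument.

Put $m=\lceil n^{1/4}\rceil$, and let $T_v$ be the least number of slow roads on a path of $m$ roads from $v$. Changing one column of roads changes $T_v$ by at most $1$. By the bounded-differences inequality [15], whp every $T_v$ lies within $\sqrt m\log n$ of the common mean $T$. On this event,

$$H\ge\lfloor n/m\rfloor\big(T-\sqrt m\log n\big).$$

From each entrance, build a route by joining successive optimal paths of $m$ roads, with ties broken uniformly at random. Complete the last fewer than $m$ steps arbitrarily. Each such route has at most $H+3n^{7/8}\log n$ slow roads.

The sideways displacements of its segments are independent, symmetric, and bounded by $Rm$. By Hoeffding's inequality, whp all these routes stay within $Kn^{5/8}\log n$ of their entrances. Since $W\ge\delta n$, at least $n^{1/3}$ of them are disjoint, and their conductance is at least $n^{-2/3}$. The lemma follows from Eq. (5) and the trivial bound $C_{\rm eq}\le n$. ∎

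## Appendix C: Sideways wandering on different lattices

*Square lattice.* Duminil-Copin, Tassion, and Teixeira [16] construct widths $w_t\le Kt^{1-\varepsilon_0}$, with $\varepsilon_0>0$, that have the following property (see their Theorems 1.2 and 1.3). At $p_c$, a box of width $w_t$ and length $3t$ is crossed sideways with probability at most $1-c$.

A path of at most $t$ roads that moves sideways by $Kuw_t$ must cross $\lfloor u\rfloor$ disjoint boxes of this kind. These crossings are independent, so Eq. (1) holds with $\zeta=1-\varepsilon_0$.

*High dimensions.* Let $\tau_p(v,s)$ be the probability of a fast path from the origin to $(v,s)$. The required input is

$$\sum_{s\le t}\sum_v|v|^2\tau_{p_c}(v,s)\le Kt^2.\tag{C1}$$

For the spread-out lattice with $d\ge5$ and $R$ large, van der Hofstad and Slade [17, Theorem 1.1] prove that the inner sum is at most $Ks$. This gives Eq. (C1).

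For the BCC lattice with $d\ge9$, Chen, Handa, and Kamijima [13] prove that $\chi(p)\le K/(p_c-p)$. They also bound their third bootstrap function uniformly in $p<p_c$ (see "Proof of the main result" in their Sec. 1). At $l=0$ and $z=1$ in their notation, this bound implies

$$\sum_{v,s}(1-\cos\theta\cdot v)\,\tau_p(v,s)\le K|\theta|^2\chi(p)^2.$$

Letting $\theta\to0$ gives $\sum_{v,s}|v|^2\tau_p(v,s)\le K\chi(p)^2$. Thinning gives $\tau_{p_c}(v,s)\le(p_c/p)^s\tau_p(v,s)$. Taking $p=p_c(1-1/(2t))$ then yields Eq. (C1).

It remains to deduce Eq. (1). Define

$$\psi(h)=\sum_{s\le t}\ \sum_{v:\ h\le v_1<h+R}\tau_{p_c}(v,s).$$

By Eq. (C1), the average of $\psi$ over $h\in[a,2a]$ is at most $Kt^2/a^3$. Hence $\psi(h)\le1/2$ for some $h$ of order $t^{2/3}$.

A fast path of at most $t$ roads whose first coordinate advances by $i(h+R)$ contains $i$ consecutive pieces, each advancing by an amount in $[h,h+R)$. These pieces use disjoint columns of roads, so such a path exists with probability at most $\psi(h)^i\le2^{-i}$. The same bound holds in each of the $2d$ directions. This is Eq. (1) with $\zeta=2/3$.
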